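\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Induced forests in bipartite planar graphs:\\
a short proof of the $4/7$ bound, and an improvement to $3/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Xie and Yu proved, by a long discharging argument, that every bipartite planar graph on $n\ge1$ vertices has an induced forest on at least $\lceil(4n+3)/7\rceil$ vertices. We give a short, self-contained proof by an induction with two cases. A refinement of the same induction raises the bound to $3n/5$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. Let $a(G)$ be the largest number of vertices of an induced forest in $G$. Let $\tau(G)=|V(G)|-a(G)$ be the least number of vertices whose deletion leaves a forest.

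Akiyama and Watanabe \cite{AW} conjectured that $a(G)\ge 5n/8$ for every bipartite planar graph on $n$ vertices. The cube shows that this would be tight. For the larger class of triangle-free planar graphs, the ratios $17/32$, $6/11$ and $5/9$ were obtained by Salavatipour \cite{Sal}, by Dross, Montassier and Pinlou \cite{DMP}, and by Le \cite{Le}, respectively. For bipartite planar graphs the best previous bound is the following; see \cite{CLW} for a recent account.

\begin{theorem}[Wang, Xie and Yu \cite{WXY}]\label{thm:wxy}
Every bipartite planar graph $G$ on $n\ge1$ vertices satisfies $a(G)\ge\lceil(4n+3)/7\rceil$.
\end{theorem}

To our knowledge, the original proof is the only one so far. It uses discharging, with more than a dozen structural lemmas, many of which split into subcases according to separating cycles and residues modulo~$7$. The possibility of a simpler proof was raised by Le \cite{Le}.

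\paragraph{What is new.}
Section~\ref{sec:main} is a complete proof of Theorem~\ref{thm:wxy}. It has two reductions, uses no discharging, and relies only on textbook facts about plane graphs. It already gives $a(G)>7n/12$. Section~\ref{sec:better}, which is not needed for Theorem~\ref{thm:wxy}, refines the argument to prove the following.

\begin{theorem}\label{thm:new}
If $G$ is a bipartite planar graph on $n$ vertices and $A$ is either of its colour classes, then $\tau(G)\le\frac45|A|$. In particular, $a(G)\ge 3n/5$. The constant $\frac45$ is best possible.
\end{theorem}

\paragraph{The idea.}
Start with the larger colour class, which induces a forest, and treat the vertices of the smaller class as candidates for joining it. Inside a suitable innermost $4$-cycle, one of two things happens. Either some candidate can be added while ruling out at most five others, or several candidates are lined up between two trees of the current forest. In the second case we cut one of the two trees and add alternate candidates, gaining more vertices than we lose.

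Enlarging an independent set to a forest is a known strategy; see Alon, Mubayi and Thomas \cite{AMT}. Passing to an innermost short cycle is a standard device. Section~\ref{sec:better} also uses an Euler count in the style of Lebesgue \cite{Leb}, and the vertex identification familiar from the proof of the Five Colour Theorem.

\section{Proof of Theorem~\ref{thm:wxy}}\label{sec:main}

Call a pair $(G,R)$ \emph{admissible} if $G$ is a planar graph, $R\subseteq V(G)$ is an independent set, $G-R$ is a forest, and no vertex of $R$ has two neighbours in the same component of $G-R$. A bipartite planar graph together with either colour class is an admissible pair.

\begin{proposition}\label{prop:main}
If $(G,R)$ is admissible and $R\neq\emptyset$, then $\tau(G)<\frac56|R|$.
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:tree}
Suppose $s$ tokens are placed on the vertices of a tree $T$, possibly several on one vertex. Then there is a set $M$ of at most $s/2$ vertices such that each component of $T-M$ holds at most one token.
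\end{lemma}

\begin{proof}
Root $T$. While at least two tokens remain, choose a lowest vertex whose subtree holds at least two tokens, put this vertex in $M$, and remove its subtree.
\end{proof}

Let $(G,R)$ be admissible with $R\ne\emptyset$. Call the vertices of $R$ \emph{red}, and call the components of $G-R$ the \emph{trees}. Draw $G$ in the plane and contract each tree to a single vertex. By admissibility, the result is a simple bipartite plane graph $\Gamma$, whose two classes are the red vertices and the trees. Neighbours of a tree are always taken in $\Gamma$.

A \emph{lens} is a closed bounded disc whose boundary is a $4$-cycle of $\Gamma$. The two trees on this cycle are its \emph{poles}. A lens is \emph{full} if its interior contains a red vertex that is not a common neighbour of its poles.

Let $D$ be an inclusion-minimal full lens, or the whole plane if no lens is full. Let $R_0$ be the set of red vertices in the interior of $D$. Then $R_0\ne\emptyset$, and $D$ contains at most two red vertices that are not in $R_0$.

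\begin{lemma}\label{lem:lens}
Let $T,T'$ be two trees with exactly $t\ge2$ common neighbours, at least one of which is in $R_0$. Let $K\subseteq\Gamma$ be the copy of $K_{2,t}$ formed by $T,T'$ and these neighbours. Then no bounded face of $K$ contains a red vertex.
\end{lemma}

\begin{proof}
The closure of a bounded face of $K$ is a lens with poles $T,T'$, and no common neighbour of $T,T'$ lies in its interior. So it suffices to show that these lenses are not full. This is clear if $D$ is the whole plane, so let $D$ be a lens.

No vertex of $R_0$ is adjacent to both poles of $D$: it would cut $D$ into two smaller lenses with the same poles, and one of them would be full. The trees $T,T'$ have a common neighbour in $R_0$. Hence both lie in $D$, and at least one lies in the interior of $D$. It follows that $K$ lies in $D$. The lenses in question are therefore contained in $D$. They differ from $D$ because they have a different pair of poles, so by minimality they are not full.
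\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We use induction on $|R|$. It suffices to find $S\subseteq V(G)$ and $R'\subsetneq R$ such that $(G-S,R')$ is admissible and
\begin{equation}\label{eq:goal}
|S|\le\tfrac56\,|R\setminus R'|,\qquad\text{with strict inequality if }R'=\emptyset .
\end{equation}
Indeed, $\tau(G)\le|S|+\tau(G-S)$. Here $\tau(G-S)=0$ if $R'=\emptyset$, and otherwise $\tau(G-S)<\frac56|R'|$ by induction.

\medskip
\noindent\textbf{Case 1. Some two trees $T,T'$ have at least three common neighbours, one of which is in $R_0$.}

Let $C=\{c_1,\dots,c_t\}$ be the set of all their common neighbours, and let $K$ be as in Lemma~\ref{lem:lens}. Number $C$ so that the bounded faces of $K$ have boundaries $Tc_iT'c_{i+1}$ for $1\le i<t$, and the outer face has boundary $Tc_1T'c_t$. Put
\[
X=\begin{cases}
\{c_i: i\text{ even},\ i<t\}&\text{if }C\ne R,\\
\{c_i: i\text{ even}\}&\text{if }C=R.
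\end{cases}
\]
This set has the following property.
\begin{itemize}
\item[$(*)$] If a tree $U\notin\{T,T'\}$ is adjacent to $x\in X$, then all its other neighbours lie in $C\setminus X$.
\end{itemize}
To see this, note that $U$ lies in a face of $K$ incident with $x$. That face contains no red vertex, because either it is bounded and Lemma~\ref{lem:lens} applies, or $C=R$. So the only other possible neighbour of $U$ is the second red vertex on the boundary of the face, and this vertex has odd index.

For each $x\in X$, put a token on the unique vertex of $T$ adjacent to $x$ in $G$. Lemma~\ref{lem:tree} gives $M\subseteq V(T)$ with $|M|\le|X|/2$ such that each component of $T-M$ is adjacent to at most one vertex of $X$. Let
\[
S=M\cup(C\setminus X),\qquad R'=R\setminus C .
\]

We check that $(G-S,R')$ is admissible. The graph $G-S-R'$ is obtained from the forest $G-R-M$ by adding $X$. Each vertex of $X$ sends at most one edge to each component of this forest. By $(*)$ and the choice of $M$, every component other than $T'$ is adjacent to at most one vertex of $X$. So adding $X$ creates no cycle. It merges $X$ and the components adjacent to $X$ into a single component $T^+$, and leaves the other components unchanged. By $(*)$, a vertex of $R'$ can be adjacent to $T^+$ only at vertices of $T\cup T'$. As it is not in $C$, it has at most one neighbour in $T\cup T'$. Thus the pair is admissible.

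Let $g=\lceil|X|/2\rceil\ge1$. Then
\begin{equation}\label{eq:count}
|R\setminus R'|=t,\qquad |S|\le t-g,\qquad t\le 2|X|+2\le4g+2 .
\end{equation}
So $t\le 6g$. If $R'=\emptyset$, then $t\le2|X|+1\le 4g+1<6g$. This proves \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 2. Any two trees with a common neighbour in $R_0$ have at most two common neighbours.}

Define a simple graph $H$ on the red vertices in $D$. Join $x\in R_0$ to a red vertex $y\neq x$ whenever $Tx$ and $Ty$ are consecutive edges of $\Gamma$ around some tree $T$. Draw each such edge once, closely alongside the path $xTy$, through the empty angle at $T$. Since $x$ is in the interior of $D$, the vertex $y$ and the new edge lie in $D$. Different edges use different angles, so $\Gamma\cup H$ is a plane graph.

\begin{itemize}
\item[$(**)$] If $x\in R_0$ and another red vertex $y$ are both adjacent to two trees $T,T'$, then $xy\in E(H)$.
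\end{itemize}
Indeed, $x$ and $y$ are the only common neighbours of $T$ and $T'$. By Lemma~\ref{lem:lens}, there is no red vertex inside the cycle $TxT'y$. So no edge of $\Gamma$ at $T$ enters the inside of this cycle, and $Tx,Ty$ are consecutive around $T$.

Choose $x\in R_0$ whose degree $d$ in $H$ is smallest. Recall that at most two vertices of $H$ are not in $R_0$. A planar graph on at least four vertices has at least four vertices of degree at most $5$, since in a triangulation containing it the numbers $6-\deg v$ are at most $3$ and sum to $12$. Hence $d\le5$. Moreover, $d\le4$ if $|R|\le6$. Otherwise $H$ would have six vertices, at least four of them of degree $5$, and so would contain $K_{3,3}$.

Let $S=N_H(x)$ and $R'=R\setminus(S\cup\{x\})$. Adding $x$ to $G-R$ merges the trees adjacent to $x$ and creates no cycle. By $(**)$, each vertex of $R'$ is adjacent to at most one of these trees. So $(G-S,R')$ is admissible. We have $|S|=d\le5$ and $|R\setminus R'|=d+1$. If $R'=\emptyset$, then $|R|\le6$ and so $d\le4$. This proves \eqref{eq:goal}, and with it the proposition. \qed

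\subsection{Deduction of Theorem~\ref{thm:wxy}}

Let $G$ have colour classes $A,B$ with $|A|\le|B|$. We must show that $7a(G)-4n\ge3$. If $A=\emptyset$, then $a(G)=n$ and this holds. Otherwise Proposition~\ref{prop:main}, applied to $(G,A)$, gives
\[
a(G)>|B|+\tfrac16|A|\ge\tfrac7{12}n .
\]
Write $|A|=6q+r$ with $0\le r\le5$. Then $a(G)\ge|B|+q+1$, so
\[
7a(G)-4n\ \ge\ 3(|B|-|A|)+q+7-r .
\]
The right-hand side is at least $3$ unless $|A|=|B|=5$.

In this last case we need $a(G)\ge7$. If two vertices of one class have at most one common neighbour, then together with the other class they induce a forest on seven vertices. So assume that any two vertices of the same class have at least two common neighbours. Then $\sum_{b\in B}\binom{\deg b}{2}\ge 2\binom52=20$. Since $G$ has at most $2n-4=16$ edges, some $b\in B$ has degree at most $2$; otherwise the sum would be at most $4\cdot3+6=18$. As $b$ shares two neighbours with every other vertex of $B$, it has two neighbours $p,p'$ that are adjacent to all of $B$. Since $G$ contains no $K_{3,3}$, the other three vertices of $A$ have degree at most $2$. By our assumption they all have the same two neighbours $b_1,b_2$. Now $G-\{p,b_1\}$ is a tree on eight vertices. \qed

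\section{The improvement to $3n/5$}\label{sec:better}

The bounds in Theorem~\ref{thm:new} follow from the next proposition by taking $R=A$.

\begin{proposition}\label{prop:better}
If $(G,R)$ is admissible, then $\tau(G)\le\frac45|R|$.
\end{proposition}

\begin{proof}
We use induction on $|R|$, the case $R=\emptyset$ being trivial. We keep the notation and the two cases of Section~\ref{sec:main}. We are done whenever we find an admissible pair $(G-S,R')$ with $R'\subsetneq R$ and $|S|\le\frac45|R\setminus R'|$.

\medskip
\noindent\textbf{Case 1.}
By \eqref{eq:count}, the earlier reduction suffices if $t\le5g$, and this fails only when $g=1$ and $t=6$. For $t=6$, use $X=\{c_3,c_5\}$ instead. As before, Lemma~\ref{lem:lens} shows that a tree other than $T,T'$ that is adjacent to $c_3$ or $c_5$ has all its other neighbours in $\{c_2,c_4,c_6\}$. By Lemma~\ref{lem:tree} there is $M\subseteq V(T)$ with $|M|\le1$ such that each component of $T-M$ is adjacent to at most one of $c_1,c_3,c_5$. Put
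\[
S=M\cup\{c_2,c_4,c_6\},\qquad R'=(R\setminus C)\cup\{c_1\}.
\]
The earlier proof of admissibility applies, with one addition: the only neighbour of $c_1$ in $T^+$ is its neighbour in $T'$. Since $|S|\le4$ and $|R\setminus R'|=5$, we are done.

\medskip
\noindent\textbf{Case 2.}
The earlier reduction suffices if $d\le4$. So assume that every vertex of $R_0$ has degree at least $5$ in $H$. Discard any isolated vertices of $H$. We use two facts about the plane graph $\Gamma\cup H$.
\begin{itemize}
\item[(a)] No bounded face of $H$ contains a red vertex.
\item[(b)] If $y\in R_0$, $yz\in E(H)$, and a tree $T$ is adjacent to both $y$ and $z$, then there is no red vertex inside the triangle $yTz$.
\end{itemize}
Fact (a) holds because $H$ is drawn in $D$ and contains $R_0$. For (b), recall that $yz$ is drawn closely alongside a path $yUz$ of $\Gamma$. If $U=T$, the claim is immediate. Otherwise the triangle encloses the same red vertices as the cycle $yTzU$, and by Lemma~\ref{lem:lens} there are none.

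\medskip
\noindent\emph{Step 1. Some $x\in R_0$ has exactly five neighbours $y_1,\dots,y_5$ in $H$, in this cyclic order, such that $xy_iy_{i+1}$ is the boundary of a bounded face of $H$ for $i=1,\dots,4$.}

Give each vertex $v$ of $H$ the charge $\deg_Hv-6$, and each face of length $\ell$ the charge $2\ell-6$. Every face has length at least $3$, and by Euler's formula the total charge is at most $-12$. Let every face that is not a bounded triangle give $\frac12$ to the vertex at each of its angles. Afterwards each bounded face has charge at least $0$, the outer face has at least $-\frac32$, and each of the at most two vertices not in $R_0$ has at least $-5$. As $-\frac32-10>-12$, some $x\in R_0$ has negative charge. It has degree $5$, and at least four of its angles lie in bounded triangular faces.

\medskip
Put $N=\{x,y_1,\dots,y_5\}$.

\medskip
\noindent\emph{Step 2. At most one tree adjacent to $x$ has a neighbour outside $N$.}

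Let $T$ be such a tree. By (a), it lies in none of the four triangular faces of Step~1. So the edge $xT$ leaves $x$ between $xy_5$ and $xy_1$. Then $T$ is not adjacent to $y_i$ for $i\in\{2,3,4\}$, since the triangle $xTy_i$ would separate $y_1$ from $y_5$, contrary to (b). The predecessor and successor of $x$ around $T$ are adjacent to $x$ in $H$, so they lie in $\{y_1,y_5\}$. They are distinct, because $T$ has a further neighbour outside $N$. Hence $T$ is adjacent to $x$, $y_1$ and $y_5$. Two such trees would contradict the hypothesis of Case~2.

\medskip
\noindent\emph{Step 3. Some two vertices $y,y'\in\{y_1,\dots,y_5\}$ have no common neighbour in $\Gamma$.}

Suppose not. At most two vertices of $H$ are not in $R_0$, so we can choose $i\in\{2,3,4\}$ with $y_i\in R_0$. Let $T$ be a tree adjacent to $y_{i-1}$ and $y_{i+1}$, and choose $j\in\{1,\dots,5\}\setminus\{i-1,i,i+1\}$. The cycle $Z=xy_{i-1}Ty_{i+1}$ separates $y_i$ from $y_j$. So the tree adjacent to both $y_i$ and $y_j$ must be $T$.

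Thus $\Gamma\cup H$ contains a wheel with hub $y_i$ and rim $Z$. Each of its four triangles has a face of the wheel on one side, and one of the red vertices $y_{i-1},y_{i+1}$ on the other. By (a) and (b), none of these triangles has a red vertex inside. Hence the four faces of the wheel at $y_i$ are the insides of the triangles, and they contain no red vertex. So $x,y_{i-1},y_{i+1}$ are the only neighbours of $y_i$ in $H$. This contradicts $\deg_Hy_i\ge5$.

\medskip
\noindent\emph{Step 4. The reduction.}

The path $yxy'$ of $H$ is a curve meeting $\Gamma-x$ only in its ends. So $y$ and $y'$ lie on a common face of $\Gamma-x$, and hence of $G-x$. Form a planar graph $G'$ from $G$ by deleting the four vertices of $N\setminus\{y,y'\}$ and identifying $y$ and $y'$ to a vertex $w$. Let $R'=(R\setminus N)\cup\{w\}$. By Step~3, $G'$ is simple and $(G',R')$ is admissible. By induction there is a set $S'$ such that $G'-S'$ is a forest and $|S'|\le\frac45(|R|-5)$.

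If $w\notin S'$, put $S=S'\cup(N\setminus\{y,y'\})$. Then $G-S$ is obtained from the forest $G'-S'$ by splitting $w$ into two vertices, so it is a forest.

If $w\in S'$, put $S=(S'\setminus\{w\})\cup\{y_1,\dots,y_5\}$. Then $G-S-x=G'-S'$. So any cycle of $G-S$ passes through $x$, and uses edges from $x$ to two different trees. By Step~2, one of these trees has all its red neighbours in $N$. Its edge to $x$ is then the only edge of $G-S$ leaving that tree, and so lies on no cycle. Hence $G-S$ is again a forest.

In both cases $\tau(G)\le|S|=|S'|+4\le\frac45|R|$.
\end{proof}

\paragraph{Sharpness of the constant $4/5$.}
Let $A=\{c_1,\dots,c_5\}$, with indices modulo $5$. Let $B$ consist of two vertices adjacent to all of $A$ and, for each $i$, two vertices $u_i,v_i$ adjacent to exactly $c_i$ and $c_{i+1}$. This bipartite graph $G$ is planar: it arises from the pentagonal bipyramid by replacing each edge of the pentagon with two paths of length two.

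Suppose that $G-S$ is a forest and $|S|\le3$. If $S\subseteq A$, then two surviving vertices of $A$ lie on a $4$-cycle of $G-S$. So $|S\cap A|\le2$, and some pair $c_i,c_{i+1}$ survives. Three of their four common neighbours must lie in $S$, whence $S\subseteq B$. But then one of the five cycles $c_ju_jc_{j+1}v_j$ survives, a contradiction. Thus $\tau(G)\ge4=\frac45|A|$, which completes the proof of Theorem~\ref{thm:new}.

\end{document}
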